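\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bz}{\mathcal{BZ}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bc}{\bar{c}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\soc}{soc}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
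\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{\Large\bf Berenstein-Zelevinsky data \\
for symmetrizable Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every symmetrizable Kac-Moody algebra, we realize the crystal basis
$\CB(\infty)$ as the set of all collections of integers, indexed by the
chamber weights, that satisfy explicit two-term tropical Pl\"ucker
relations, decrease along the Bruhat order, and vanish at infinity.
In affine type the inequalities are redundant: $\CB(\infty)$ is the set of
finitely supported integer solutions of the tropical Pl\"ucker relations.
The realization of Naito, Sagaki, and Saito in affine type $A$, including
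the connectedness of their crystal, follows by folding.
\end{abstract}

\section{Introduction.}

The aim of this paper is to extend the description of crystal bases by
Berenstein-Zelevinsky (BZ) data from finite type and affine type $A$ to all
symmetrizable Kac-Moody algebras. Our data are integers indexed by the
chamber weights of the algebra itself. They are singled out by explicit
conditions, with no passage to a connected component.

Let $\Fg$ be a Kac-Moody algebra with symmetrizable Cartan matrix
$A=(a_{ij})_{i,j\in I}$, Weyl group $W$, and fundamental weights
$\Lambda_i$. Let $\Gamma=\bigcup_i W\Lambda_i$ be the set of chamber
weights, and $\CB(\infty)$ the crystal basis of $U_q^-(\Fg^\vee)$, where
$\Fg^\vee$ is the Langlands dual of $\Fg$. In finite type, Kamnitzer
\cite{Kam1}, \cite{Kam2} described Anderson's Mirkovi\'c-Vilonen (MV)
polytopes \cite{A}, and with them $\CB(\infty)$, by collections
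$\bM=(M_\gamma)_{\gamma\in\Gamma}$ of integers subject to edge inequalities
and tropical Pl\"ucker relations. If $a_{ij}=a_{ji}=-1$, $us_i>u$, and
$us_j>u$, the relation reads
\begin{equation}\tag{1.1}\label{eq:A2}
M_{us_i\Lambda_i}+M_{us_j\Lambda_j}=
\min\bigl(M_{u\Lambda_i}+M_{us_is_j\Lambda_j},\
M_{u\Lambda_j}+M_{us_js_i\Lambda_i}\bigr).
\end{equation}

Naito, Sagaki, and Saito \cite{NSS1} formed a crystal from periodic BZ data
of type $A_\infty$, and proved that one of its connected components is
$\CB(\infty)$ of type $A_\ell^{(1)}$ for $\ell\ge2$. They later proved that
this crystal is connected \cite{NSS3}. Muthiah \cite{M} related the
component to double MV cycles, and treated $\ell=1$ as well. The
construction depends on the fact that all finite connected subdiagrams of
$A_\infty$ are of finite type, and no such cover is available in types
$D^{(1)}$ and $E^{(1)}$. Muthiah also pointed out that the direct analog of
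Kamnitzer's integers $M_\gamma$ loses information already in type
$A_1^{(1)}$. The affine MV polytopes of \cite{BKT}, \cite{BDKT}, \cite{MT}
restore the missing information by decorating the polytope with partitions.
In general type, Tingley and Webster \cite{TW} decorate it with
representations of KLR algebras.

We need no decorations, because we attach different integers to
$b\in\CB(\infty)$. We raise $b$ as far as possible along a reduced word of
$w$, and let $M_{w\Lambda_i}$ record the $i$-th coordinate of the remaining
weight. In finite type, the link between such string data and the tropical
Pl\"ucker relations is due to Berenstein and Zelevinsky \cite{BZ} and to
Kamnitzer \cite[Theorem~C]{Kam2}. Our first main result
(Theorem~\ref{thm:main}) determines, for every symmetrizable $A$, exactly
which collections arise in this way. They are those that satisfy tropical
Pl\"ucker relations, decrease along the Bruhat order, and vanish at
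infinity. The Kashiwara operators are given by an explicit rule. Each
relation sets a minimum of two linear forms equal to zero. The relations
are the ``diagonal'' conditions found in \cite{BDKT} for rank two affine
polytopes, written here for an arbitrary Cartan matrix of rank two.

Our second main result (Theorem~\ref{thm:main2}) removes the inequalities.
If $A$ is indecomposable and not of finite type, they can be replaced by a
stability condition, which is vacuous when $a_{ij}a_{ji}\le3$ for all
$i\ne j$. In every affine type, twisted or not, we obtain the following
statement: \emph{$\CB(\infty)$ is the set of finitely supported integer
solutions of the tropical Pl\"ucker relations}. In types $A_\ell^{(1)}$
$(\ell\ge2)$, $D^{(1)}$, and $E^{(1)}$, these are just the relations
\eqref{eq:A2}. We also realize the highest weight crystals
(Theorem~\ref{thm:main3}), and prove a folding theorem for infinite Dynkin
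diagrams (Theorem~\ref{thm:fold}). Applied to $A_\infty$, the latter gives
the realization of $\CB(\infty)$ in \cite{NSS1} and \cite{NSS3} for all
$\ell\ge1$ (Corollary~\ref{cor:NSS}).

Two limitations should be mentioned. The stability condition cannot be
omitted for arbitrary $A$ (Example~\ref{ex:free}). Also, our integers are
not the support numbers of the usual bounded MV polytope. In type
$A_\infty$ they determine, but do not equal, those of \cite{NSS1}, and we
give no direct formula for the decorations of \cite{BKT}.

In Section~\ref{sec:string} we collect the facts about $\CB(\infty)$ that
we use. In Section~\ref{sec:BZ} we define BZ data and their Kashiwara
operators, settle the case of rank two, and then state and prove the main
results. Section~\ref{sec:fold} treats folding and affine type $A$. The
Appendix derives a monotonicity property of strings from the geometric
construction of $\CB(\infty)$.

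\section{The crystal basis $\CB(\infty)$ and its strings.}
\label{sec:string}

\subsection{Basic notation.}

Until Section~\ref{sec:fold}, the set $I$ is finite and $A$ is
symmetrizable. The simple coroots $h_i\in\Fh$ and simple roots $\alpha_i$
of $\Fg$ satisfy $\pair{h_i}{\alpha_j}=a_{ij}$ and
$\pair{h_i}{\Lambda_j}=\delta_{ij}$. The $h_i$ are the simple roots of
$\Fg^\vee$, and we order $\bigoplus_i\BZ h_i$ coefficientwise. For
$K\subset I$, let $A_K$ be the principal submatrix and $W_K$ the subgroup
generated by the $s_k$, $k\in K$.

We write $|w|$ for the length, $\le$ for the Bruhat order, and $\star$ for
the Demazure product. The latter is the associative product with
$w\star s_i=\max(w,ws_i)$ and $s_i\star w=\max(w,s_iw)$. It is order
preserving in each factor, and $v\star w\ge v,w$. For a word
$\bi=(i_1,\dots,i_r)$ we put $w_k=s_{i_1}\star\dots\star s_{i_k}$ and
$w_0=e$; thus $w_0$ never denotes a longest element. If $\bi$ contains a
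reduced word of $v$ as a subword, then $w_r\ge v$.

A \emph{collection} is a family $\bM=(M_\gamma)_{\gamma\in\Gamma}$ of
integers, and $\bO$ is the zero collection. We set
\[
\nu_w=\nu_w(\bM):=\sum_{i\in I}M_{w\Lambda_i}h_i\qquad(w\in W).
\]
The orbits $W\Lambda_i$ are disjoint, and $\Lambda_i$ has stabilizer
$W_{I\setminus\{i\}}$. Hence a collection is the same thing as a function
$w\mapsto\nu_w\in\bigoplus_i\BZ h_i$ with $\nu_w-\nu_{ws_i}\in\BZ h_i$ for
all $w$ and $i$.

\subsection{Strings.}

Let $u_\infty$ be the highest element of $\CB(\infty)$. Besides
$e_i,f_i,\ve_i$, we use their conjugates $e_i^*,f_i^*,\ve_i^*$ under
Kashiwara's involution. Put $E_ib:=(e_i^*)^{\ve_i^*(b)}b$ and
$E_\bi:=E_{i_r}\cdots E_{i_1}$. The \emph{string} of $b$ along a finite or
infinite word $(i_1,i_2,\dots)$ is the sequence
$x_k:=\ve_{i_k}^*(E_{i_{k-1}}\cdots E_{i_1}b)$.

\begin{fact}[{\cite[Theorem~2.2.1]{Kas1}, iterated; see \cite[\S2]{NZ}}]
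\label{fact:emb}
Let $\iota=(i_1,i_2,\dots)$ contain each element of $I$ infinitely often,
and let $x$ be the string of $b$ along $\iota$. Then
$E_{i_k}\cdots E_{i_1}b=u_\infty$ for large $k$; in particular, $x$
determines $b$. Put
\[
\tau_k(x):=x_k+\sum_{l>k}a_{i_l,i_k}x_l .
\]
Then $\ve_i(b)=\max\{\tau_k(x)\mid i_k=i\}$. The string of $f_ib$ is
obtained by adding $1$ to $x_k$ for the least $k$ attaining this maximum.
If $\ve_i(b)>0$, the string of $e_ib$ is obtained by subtracting $1$ from
$x_k$ for the greatest such $k$.
\end{fact}

\begin{fact}[{\cite[\S8]{Kas2}}]\label{fact:lam}
Let $\lambda\in\Fh$ be dominant integral for $\Fg^\vee$. The highest weight
crystal $\CB(\lambda)$ is isomorphic to
$\{b\in\CB(\infty)\mid\ve_i^*(b)\le\pair{\lambda}{\alpha_i}
\text{ for all }i\}$. Here weights are shifted by $\lambda$, and $f_i$ acts
as $\bzero$ when it leads out of this set.
\end{fact}

The first assertion of the next fact follows from complete reducibility by
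letting $\lambda\to\infty$ in Fact~\ref{fact:lam} and applying the
involution. For the second, see \cite[\S3.2]{Kas1} or \cite{Li}.

\begin{fact}\label{fact:levi}
Let $K\subset I$. Every connected component of $\CB(\infty)$ for the
operators $e_k^*,f_k^*$ $(k\in K)$ is isomorphic, up to a shift of weights,
to the crystal $\CB_K(\infty)$ of $A_K$ with its starred operators. If
$W_K$ is finite and $\bi$ is a reduced word of its longest element, then
$E_\bi$ maps all of $\CB_K(\infty)$ to $u_\infty$.
\end{fact}

Thus the $E_i$ are idempotent and satisfy the braid relations. So $E_\bi$
depends only on $w=w_r$. We denote it by $E_w$, and note that
$E_{v\star w}=E_wE_v$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:mono}
If $v\le w$, then $\wt(E_vb)\le\wt(E_wb)$ for all $b\in\CB(\infty)$.
\end{lem}

\section{Berenstein-Zelevinsky data for a Kac-Moody algebra.}
\label{sec:BZ}

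\subsection{BZ data.}\label{subsec:def}

Let $K=\{i,j\}$ with $i\ne j$, and let $m\le\infty$ be the order of
$s_is_j$. For $c\in K$, let $\bc$ be the other element of $K$. Define
integers $[k]_c$ by
\begin{equation}\label{eq:cheb}
[0]_c=0,\qquad[1]_c=1,\qquad[k+1]_c=-a_{c\bc}\,[k]_{\bc}-[k-1]_c .
\end{equation}
(These Chebyshev numbers also govern the rank two string cones of
\cite{NZ}, \cite{Li}.) We have
\[
[k]_c>0\quad\text{for }1\le k<m,\qquad[m]_c=0\quad\text{if }m<\infty.
\]
Indeed, put $p=-a_{c\bc}$. For $a_{ij}a_{ji}=0,1,2,3$, the sequence
$[1]_c,[2]_c,\dots$ begins with $(1,0)$, $(1,1,0)$, $(1,p,1,0)$,
$(1,p,2,p,1,0)$, respectively. For $a_{ij}a_{ji}\ge4$, multiply the terms
of even index by $\sqrt{a_{\bc c}/a_{c\bc}}$. The resulting sequence
satisfies $y_{k+1}=\sqrt{a_{ij}a_{ji}}\,y_k-y_{k-1}$, and so it increases.

A \emph{face} is a pair $(u,K)$, with $K$ as above, such that $u$ is the
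shortest element of $uW_K$. Let $z^c_k=\cdots s_{\bc}s_c$ be the
alternating product of $k$ factors ending in $s_c$. Given a collection and
a face, we put $M^c_k:=M_{uz^c_k\Lambda_c}$ for $0\le k\le m$, and
$M^c_{-1}:=M^c_0$. Here and below the index $k$ is finite. We then put
\begin{align*}
D^c_k&:=M^c_{k-1}-M^c_k &&(0\le k\le m),\\
R^c_k&:=[k]_{\bc}\,D^{\bc}_{k-1}-[k-1]_c\,D^c_k &&(1\le k\le m).
\end{align*}
Note that $D^c_0=R^c_1=0$. If $m<\infty$, then $z^c_m=z^c_{m-1}s_{\bc}$,
and so $D^c_m=R^c_m=0$.

\begin{dfn}\label{dfn:BZ}
A collection $\bM$ is a \emph{BZ datum} for $A$ if it satisfies the
following conditions.

(a) (tropical Pl\"ucker relations) For every face $(u,\{i,j\})$,
\[
\min\bigl(R^i_k,\,R^j_k\bigr)=0\qquad\text{for }2\le k<m.
\]

(b) (Bruhat inequalities) $M_{v\Lambda_i}\ge M_{w\Lambda_i}$ for all $i$
whenever $v\le w$.

(c) (vanishing at infinity) For each $i$ there is $v\in W$ such that
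$M_{w\Lambda_i}=0$ for all $w\ge v$.

\noindent We denote the set of BZ data by $\bz(A)$.
\end{dfn}

By (b) and (c), all components of a BZ datum are nonnegative. Since $I$ is
finite, one element $v$ serves for all $i$ in (c).

\begin{rem}
For $m=2$, condition (a) is empty. For $m=3$, we have
$R^i_2=M_{u\Lambda_j}+M_{us_js_i\Lambda_i}-M_{us_i\Lambda_i}
-M_{us_j\Lambda_j}$, so (a) is \eqref{eq:A2}. In type $A_1^{(1)}$ we have
$[k]_c=k$. Written in terms of the points $w\nu_w$, condition (a) is then
the first condition in the definition of an MV polytope in
\cite[\S3]{BDKT}.
\end{rem}

We will also use the following two conditions.

\smallskip
(b$'$) $\nu_w\ge\nu_{ws_i}$ whenever $ws_i>w$.

(d) (stability) If $\#K=2$, $W_K$ is infinite, and $u,w\in W$, then
$\nu_{u\star x\star w}$ takes the same value for all sufficiently long
$x\in W_K$.

\smallskip\noindent
A BZ datum satisfies both. For (d), note that $x\mapsto\nu_{u\star x\star w}$
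is decreasing and nonnegative, and that $|x|<|x'|$ implies $x<x'$ in $W_K$.

\begin{lem}\label{lem:pos}
Let $\bM$ satisfy {\rm(a)}, and fix a face $(u,K)$. Assume that either
$m<\infty$ and $D^c_{m-1}\ge0$ for both $c$, or $m=\infty$ and $\bM$
satisfies {\rm(d)}. Then all $D^c_k$ are nonnegative, and {\rm(b$'$)} holds
for $w\in uW_K$ and $i\in K$.
\end{lem}

\begin{proof}
If $m=\infty$, then (d) gives $D^c_k=0$ for large $k$. In both cases the
inequalities $R^c_k\ge0$ give $D^c_k\ge0$ by descending induction on $k$.
Finally,
\begin{equation}\label{eq:drop}
\nu_{uz^c_ks_c}-\nu_{uz^c_k}=(M^c_{k-2}-M^c_k)h_c=(D^c_{k-1}+D^c_k)h_c
\qquad(1\le k\le m).\qedhere
\end{equation}
\end{proof}

\subsection{Kashiwara operators.}

For $b\in\CB(\infty)$, define a collection $\bM(b)$ by
\[
\nu_w(\bM(b)):=-\wt(E_wb).
\]
By Lemma~\ref{lem:mono} and Fact~\ref{fact:emb}, it satisfies (b) and (c).
If $x$ is the string of $b$ along $\iota$, then
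\begin{equation}\label{eq:tail}
M_{w_k\Lambda_j}=\sum_{l>k,\ i_l=j}x_l .
\end{equation}
In particular, the map $b\mapsto\bM(b)$ is injective.

Let $\bM$ satisfy (b) and (c). For $w\in W$, $i\in I$, and for a word
$\bi=(i_1,\dots,i_r)$, put
\begin{align*}
\tau(w,i)&:=M_{w\Lambda_i}+M_{ws_i\Lambda_i}
 +\sum_{j\ne i}a_{ji}M_{w\Lambda_j},\\
\tau_k&:=M_{w_{k-1}\Lambda_{i_k}}+M_{w_k\Lambda_{i_k}}
 +\sum_{j\ne i_k}a_{j,i_k}M_{w_k\Lambda_j}.
\end{align*}
Call $\bi$ \emph{$i$-long} if $i_r=i$ and $M_{w_{r-1}\Lambda_j}=0$ for all
$j$ with $a_{ji}\ne0$. Every word can be extended to an $i$-long one. Given
an $i$-long word, let $k_-$ and $k_+$ be the least and the greatest
position at which $\max\{\tau_k\mid i_k=i\}$ is attained. The Kashiwara
operators will be given by the following rule:
\begin{equation}\label{eq:rule}
\begin{aligned}
&\ve_i(\bM)=\max\{\tau_k\mid i_k=i\},\\
&(f_i\bM)_{w_k\Lambda_i}=M_{w_k\Lambda_i}+1\quad\text{for }k<k_-,\\
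&(e_i\bM)_{w_k\Lambda_i}=M_{w_k\Lambda_i}-1\quad\text{for }k<k_+,
\text{ provided that }\ve_i(\bM)>0.
\end{aligned}
\end{equation}
The components at the remaining $w_k\Lambda_i$ are unchanged, as are all
components outside $W\Lambda_i$. If $\ve_i(\bM)=0$, then $e_i\bM=\bzero$.

\begin{prop}\label{prop:rule}
Applied to $\bM(b)$ and any $i$-long word, the rule \eqref{eq:rule} gives
$\ve_i(b)$ and the corresponding components of $\bM(f_ib)$ and $\bM(e_ib)$.
Moreover, $\ve_i(b)=\max_{w\in W}\tau(w,i)$.
\end{prop}

\begin{proof}
Extend the word to a sequence $\iota$ as in Fact~\ref{fact:emb}. By
\eqref{eq:tail} we have $\tau_k=\tau_k(x)$. This vanishes if $k\ge r$ and
$i_k=i$. The first assertion now follows from Fact~\ref{fact:emb} and
\eqref{eq:tail}. Each number $\tau(w,i)=\tau(ws_i,i)$ occurs as some
$\tau_k$ with $i_k=i$ for a suitable word, so it is at most $\ve_i(b)$.
Conversely, if $i_k=i$, then $\tau_k\le\tau(w_k,i)$. This is an equality if
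$w_k>w_{k-1}$, and follows from (b) otherwise.
\end{proof}

\subsection{The case of rank two.}

Here $I=\{1,2\}$, and we use the notation of \S\ref{subsec:def} for the
face $(e,I)$. Let $\CS$ be the set of collections that satisfy (a) and (c)
and have $D^c_k\ge0$ for all $c$ and $k$.

\begin{prop}\label{prop:two}
We have $\CS=\{\bM(b)\mid b\in\CB(\infty)\}$.
\end{prop}

\begin{proof}
The weights $z^c_k\Lambda_c$, $0\le k<m$, list $\Gamma$ without repetition.
So a collection satisfying (c) is the same thing as a finitely supported
family $(D^c_k)_{1\le k<m}$, via $M^c_k=\sum_{l>k}D^c_l$. Put
\[
\tau^c_k:=\tau(z^c_k,c)=M^c_k+M^c_{k-2}+a_{\bc c}M^{\bc}_{k-1}
\qquad(1\le k\le m).
\]
Then $\tau^c_k-\tau^c_{k+1}=D^c_{k+1}+D^c_{k-1}+a_{\bc c}D^{\bc}_k$. By
\eqref{eq:cheb}, this gives the key identity
\begin{equation}\label{eq:key}
[k]_c\,(\tau^c_k-\tau^c_{k+1})=R^{\bc}_k-R^c_{k+1}\qquad(1\le k<m).
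\end{equation}
Adding $1$ to $D^c_l$ lowers $R^c_l$ by $[l-1]_c$, raises $R^{\bc}_{l+1}$
by $[l+1]_c$, and changes no other $R$. On $\CS$ we have
$\min(R^1_k,R^2_k)=0$ for all $1\le k\le m$.

\smallskip\noindent{\it Step 1.}
Let $\bM\in\CS$, and let $l$ be the least maximizer of $k\mapsto\tau^c_k$.
We claim that
\begin{equation}\label{eq:first}
l<m,\qquad R^c_l\ge[l-1]_c,\qquad R^{\bc}_l=0,\qquad R^c_{l+1}=0,\qquad
\tau^c_{l+1}=\tau^c_l.
\end{equation}
The first three assertions are clear if $l=1$. If $l>1$, then
$\tau^c_l-\tau^c_{l-1}\ge1$, so \eqref{eq:key} gives $R^c_l\ge[l-1]_c>0$.
This forces $l<m$ and $R^{\bc}_l=0$. In either case \eqref{eq:key} now
gives $0\le[l]_c(\tau^c_l-\tau^c_{l+1})=-R^c_{l+1}\le0$, which proves the
last two assertions.

Let $T_c\bM$ be obtained by adding $1$ to $D^c_l$. By \eqref{eq:first},
$T_c\bM\in\CS$.

Suppose that $\bM=\bM(b)\in\CS$. Apply Proposition~\ref{prop:rule} to a
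word beginning with the alternating word of $z^c_k$. It shows that $f_c$
raises $M^c_k$ exactly when none of $k,k-2,k-4,\dots$ is a maximizer. Since
both $l$ and $l+1$ are maximizers, this happens exactly when $k<l$. Hence
$\bM(f_cb)=T_c\bM(b)$. As $\bM(u_\infty)=\bO\in\CS$, it follows by
induction that $\bM(b)\in\CS$ for all $b$.

\smallskip\noindent{\it Step 2.}
It remains to show that each $\bM\in\CS\setminus\{\bO\}$ equals $T_c\bM'$
for some $c$ and $\bM'\in\CS$; induction on $\sum D^c_k$ then finishes the
proof. Choose $(c,t)$ with $D^c_t>0$ and $t$ maximal. Then
$\tau^c_{t+1}=D^c_t>0$, and $\tau^c_k=0$ for $k>t+1$. So there is a
greatest maximizer $r+1$ of $k\mapsto\tau^c_k$, and $r\le t$. We claim that
\[
r\ge1,\qquad D^c_r>0,\qquad R^{\bc}_{r+1}\ge[r+1]_c,\qquad R^c_{r+1}=0.
\]
If $r+1=m$, then $r=t$, and this is clear. Otherwise
$\tau^c_{r+1}>\tau^c_{r+2}$, and \eqref{eq:key} gives
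$R^{\bc}_{r+1}\ge[r+1]_c>0$. Hence $r\ge1$ and $R^c_{r+1}=0$. Also
$D^c_r>0$, because $R^{\bc}_{r+1}\le[r+1]_cD^c_r$. This proves the claim.

Now \eqref{eq:key} gives
$0\ge[r]_c(\tau^c_r-\tau^c_{r+1})=R^{\bc}_r\ge0$. So $R^{\bc}_r=0$, and $r$
is a maximizer too. Therefore subtracting $1$ from $D^c_r$ produces an
element $\bM'\in\CS$. This operation lowers $\tau^c_k$ by $2$ for $k<r$, by
$1$ for $k=r,r+1$, and by $0$ for $k>r+1$. Hence $r$ is the least maximizer
for $\bM'$, and $T_c\bM'=\bM$.
\end{proof}

\subsection{Main results.}

We return to an arbitrary symmetrizable $A$. The proofs of the following
theorems are given in \S\ref{subsec:proofs}.

\begin{thm}\label{thm:main}
The map $b\mapsto\bM(b)$ is a bijection from $\CB(\infty)$ onto $\bz(A)$.
It is an isomorphism of crystals for $U_q(\Fg^\vee)$ when $\bz(A)$ is
equipped with the operators \eqref{eq:rule} and with
\[
\wt(\bM)=-\sum_{i\in I}M_{\Lambda_i}h_i,\qquad
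\ve_i(\bM)=\max_{w\in W}\tau(w,i),\qquad
\varphi_i=\ve_i+\pair{\wt}{\alpha_i}.
\]
Furthermore, $\ve_i^*(\bM)=M_{\Lambda_i}-M_{s_i\Lambda_i}$, and $f_i^*\bM$
is the only BZ datum whose $\Lambda_i$-component is $M_{\Lambda_i}+1$ and
whose $\gamma$-component is $M_\gamma$ whenever $\pair{h_i}{\gamma}\le0$.
\end{thm}

\begin{thm}\label{thm:main2}
Assume that $A$ is indecomposable and not of finite type.

{\rm(1)} A collection is a BZ datum if and only if it satisfies {\rm(a)},
{\rm(c)}, and {\rm(d)}. In particular, if $a_{ij}a_{ji}\le3$ for all
$i\ne j$, then {\rm(a)} and {\rm(c)} suffice.

{\rm(2)} Assume that $W_K$ is finite for all $K\subsetneq I$, as is the
case when $A$ is affine. Then $\bz(A)\cong\CB(\infty)$ is the set of all
finitely supported functions $\Gamma\to\BZ$ that satisfy the tropical
Pl\"ucker relations.
\end{thm}

\begin{thm}\label{thm:main3}
Let $\lambda\in\Fh$ be dominant integral for $\Fg^\vee$. With the
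conventions of Fact~\ref{fact:lam}, the crystal $\CB(\lambda)$ is
isomorphic to each of the following{\rm:}

{\rm(1)} the set of $\bM\in\bz(A)$ with
$M_{\Lambda_i}-M_{s_i\Lambda_i}\le\pair{\lambda}{\alpha_i}$ for all $i$,
equipped with the operators $e_i,f_i${\rm;}

{\rm(2)} the set of $\bM\in\bz(A)$ with
$\tau(w,i)\le\pair{\lambda}{\alpha_i}$ for all $w$ and $i$, equipped with
the operators $e_i^*,f_i^*$.
\end{thm}

\begin{rem}
Put $\mu_w:=w(\nu_w-\lambda)$. A direct computation gives
$\mu_{ws_i}-\mu_w=(\pair{\lambda}{\alpha_i}-\tau(w,i))\,wh_i$. So the
conditions in (2) are Kamnitzer's edge inequalities for the points $\mu_w$,
while (c) says that $\mu_w=-w\lambda$ for all large $w$. Thus (2) is the
Kac-Moody form of the description of highest weight crystals by MV
polytopes in \cite[Theorem~6.4]{Kam2}.
\end{rem}

\begin{ex}\label{ex:free}
Conditions (a), (b$'$), and (c) do not suffice in general. Let
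$I=\{1,2,3,4\}$ and $a_{ij}=-2$ for $i\ne j$. No Serre relation occurs in a
weight that is a sum of distinct simple roots. Hence the elements
$b_{ij\cdots}:=f_i^*f_j^*\cdots u_\infty$, for words without repeated
letters, are pairwise distinct. It follows that $E_k$ deletes the first
letter if this letter is $k$, and does nothing otherwise.

Every element of $W$ has a unique reduced word. Put
$\nu_w:=\nu_w(\bM(b_{1324}))$ if this word begins with $2$, and
$\nu_w:=\nu_w(\bM(b_{1342}))$ otherwise. The two formulas agree on each
$W_{\{2,j\}}$, so on every face $\nu$ is given by one of them. Hence $\nu$
is a collection satisfying (a), (b$'$), and (c). It violates (b), since
$\nu_{s_1s_3s_4}=h_2$ and $\nu_{s_2s_1s_3s_4}=h_2+h_4$.
\end{ex}

\subsection{Proofs of Theorems~\ref{thm:main}--\ref{thm:main3}.}
\label{subsec:proofs}

Let $\CD$ be the set of collections satisfying (a), (b$'$), (c), and (d).
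We have seen that $\bz(A)\subset\CD$. We will show that each element of
$\CD$ is of the form $\bM(b)$. As in Stembridge's characterization of
crystals \cite{St}, the argument is a reduction to rank two.

Let $\bM$ satisfy (d), and let $(u,K)$ be a face. Define a collection
$\bM|_{u,K}$ for $A_K$ by $x\mapsto\nu_{ux}-\nu_{ux'}$ $(x\in W_K)$. Here
$x'\in W_K$ is the longest element if there is one, and is sufficiently
long otherwise. Condition (a) at $(u,K)$ depends only on $\bM|_{u,K}$. This
has two consequences.

First, by Fact~\ref{fact:levi}, $\bM(b)|_{u,K}=\bM(b')$, where
$b'\in\CB_K(\infty)$ corresponds to $E_ub$. So $\bM(b)$ satisfies (a) by
Proposition~\ref{prop:two}, and hence $\bM(b)\in\bz(A)$. Second,
\eqref{eq:drop}, Lemma~\ref{lem:pos}, and Proposition~\ref{prop:two} show
that
\begin{equation}\label{eq:res}
\text{if $\bM\in\CD$, then $\bM|_{u,K}=\bM(b')$ for some
$b'\in\CB_K(\infty)$.}
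\end{equation}

For $\bM\in\CD$, define $E_i\bM$ by
$\nu_w(E_i\bM):=\nu_{s_i\star w}(\bM)$. Note that $E_i\bM(b)=\bM(E_ib)$.

\begin{lem}
If $\bM\in\CD$, then $E_i\bM\in\CD$.
\end{lem}

\begin{proof}
Since $\star$ is associative and $s_i\star w\ge w$, the function $E_i\bM$
is a collection satisfying (b$'$), (c), and (d). Let $(u,K)$ be a face. By
Deodhar's lemma \cite[Lemma~2.1.2]{GP}, either $(s_iu,K)$ is a face, or
$s_iu=us_c$ for some $c\in K$. In the first case,
$s_i\star(ux)=(s_i\star u)x$ for $x\in W_K$, and so
$(E_i\bM)|_{u,K}=\bM|_{s_i\star u,K}$. In the second case,
$s_i\star(ux)=u(s_c\star x)$, and so $(E_i\bM)|_{u,K}=\bM(E_cb')$ with $b'$
as in \eqref{eq:res}. In both cases (a) holds at $(u,K)$.
\end{proof}

For $\bM\in\CD$, put $\kappa_i(\bM):=M_{\Lambda_i}-M_{s_i\Lambda_i}\ge0$,
so that $\kappa_i(\bM(b))=\ve_i^*(b)$. Call $\sum_iM_{\Lambda_i}$ the
\emph{height} of $\bM$. It is nonnegative by (b$'$) and (c), and $E_i$
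lowers it by $\kappa_i(\bM)$.

For $\#K=2$, let $E_K\bM$ be the function $w\mapsto\nu_{x\star w}(\bM)$.
Again $x\in W_K$ is longest, or sufficiently long depending on $w$; this is
where (d) is needed. We have $E_KE_j\bM=E_K\bM$ for $j\in K$. Write
$\bM\sim_K\bM'$ if $E_K\bM=E_K\bM'$ and $\nu_x(\bM)=\nu_x(\bM')$ for all
$x\in W_K$. This is an equivalence relation on $\CD$. It preserves the
height and the $\kappa_j$ with $j\in K$.

\begin{lem}\label{lem:sim}
Let $\bM,\bM'\in\CD$, $\#K=2$, and $j\in K$.

{\rm(1)} If $\bM\sim_K\bM'$, then $E_j\bM\sim_KE_j\bM'$.

{\rm(2)} If $\bM(b)\sim_K\bM(b')$, then $b=b'$.

{\rm(3)} If $E_j\bM=E_j\bM'$ and $\nu_e(\bM)=\nu_e(\bM')$, then
$\bM\sim_K\bM'$.

{\rm(4)} If $\kappa_j(\bM)=0$, then $E_j\bM\sim_K\bM$.
\end{lem}

\begin{proof}
Part (1) is immediate.

(2) Let $\bi$ be a sufficiently long alternating word in $K$. Then
$\bM(E_\bi b)=E_K\bM(b)=E_K\bM(b')=\bM(E_\bi b')$, so $E_\bi b=E_\bi b'$.
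Also, $b$ and $b'$ have the same string along $\bi$. Hence $b=b'$.

(3) We have $E_K\bM=E_K\bM'$. By \eqref{eq:res}, $\bM|_{e,K}=\bM(b)$ and
$\bM'|_{e,K}=\bM(b')$ with $b,b'\in\CB_K(\infty)$. The hypotheses give
$E_jb=E_jb'$ and $\wt(b)=\wt(b')$. Hence $b=b'$, and so $\nu(\bM)$ and
$\nu(\bM')$ agree on $W_K$.

(4) Apply (3) with $\bM'=E_j\bM$.
\end{proof}

\begin{prop}\label{prop:onto}
Every $\bM\in\CD$ equals $\bM(b)$ for some $b\in\CB(\infty)$.
\end{prop}

\begin{proof}
Suppose first that all $\kappa_i(\bM)$ vanish. Then each $E_j\bM$ has the
same property: $\kappa_j(E_j\bM)=0$ always, and $\kappa_i(E_j\bM)=0$ for
$i\ne j$ by Lemma~\ref{lem:sim}\,(4). By induction on $|w|$ we get
$\nu_w=\nu_e$ for all $w$. So $\bM=\bO=\bM(u_\infty)$ by (c).

We now use induction on the height $h$ of $\bM$, and may assume that
$\kappa_i(\bM)>0$ for some $i$. Then $E_i\bM=\bM(b')$ for some $b'$, and
$\ve_i^*(b')=0$. Put $b:=(f_i^*)^{\kappa_i(\bM)}b'$. The next claim,
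applied to $\bM$ and $\bM(b)$, finishes the proof.

\begin{claim}
Let $\bM,\bM'\in\CD$ have height $h$. If $\kappa_i(\bM)>0$,
$E_i\bM=E_i\bM'$, and $\nu_e(\bM)=\nu_e(\bM')$, then $\bM=\bM'$.
\end{claim}

We prove $\nu_w(\bM)=\nu_w(\bM')$ for all such pairs at once, by induction
on $|w|$. The case $w=e$ is a hypothesis. Let $w=s_jw'$ with $|w'|<|w|$. We
must show that $\nu_{w'}(E_j\bM)=\nu_{w'}(E_j\bM')$. This is clear if
$j=i$, so let $j\ne i$ and $K=\{i,j\}$. By Lemma~\ref{lem:sim}\,(3) and
(1), we have $\bM\sim_K\bM'$ and $E_j\bM\sim_KE_j\bM'$.

If $\kappa_j(\bM)>0$, then $E_j\bM$ and $E_j\bM'$ have height less than
$h$. So both come from $\CB(\infty)$, and they are equal by
Lemma~\ref{lem:sim}\,(2).

If $\kappa_j(\bM)=0$, then $E_j\bM$ and $E_j\bM'$ have height $h$ and the
same $\nu_e$. By Lemma~\ref{lem:sim}\,(4),
$\kappa_i(E_j\bM)=\kappa_i(\bM)>0$. Hence
$E_iE_j\bM\sim_KE_iE_j\bM'$ have height less than $h$, and they are equal
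as before. Thus the pair $(E_j\bM,E_j\bM')$ satisfies the hypotheses of the
claim, and the induction hypothesis applies to $w'$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:main3}]
We have shown that
\[
\{\bM(b)\mid b\in\CB(\infty)\}\subset\bz(A)\subset\CD\subset
\{\bM(b)\mid b\in\CB(\infty)\},
\]
and $b\mapsto\bM(b)$ is injective. The crystal structure is given by
Proposition~\ref{prop:rule}. The chamber weights $\gamma$ with
$\pair{h_i}{\gamma}\le0$ are exactly those of the form
$(s_i\star w)\Lambda_j$. So $\bM(b)$ and $\bM(b')$ agree on them if and
only if $E_ib=E_ib'$. This gives the description of $f_i^*$.
Theorem~\ref{thm:main3} follows from Theorem~\ref{thm:main} and
Fact~\ref{fact:lam}, applied before and after Kashiwara's involution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(1) Let $\bM$ satisfy (a), (c), and (d). Since $\CD=\bz(A)$, it suffices to
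prove (b$'$). Call $(v,i)$ \emph{bad} if $vs_i<v$ and
$M_{vs_i\Lambda_i}<M_{v\Lambda_i}$, and suppose that a bad pair exists.

Let $(v,i)$ be bad, and let $j$ be an ascent of $v$, that is, $vs_j>v$.
Ascents exist because $W$ is infinite. Put $K=\{i,j\}$. By
Lemma~\ref{lem:pos} and \eqref{eq:drop}, the coset $vW_K$ is finite, and
its longest element $v'$ belongs to a bad pair $(v',c)$ with $c\in K$. A
reduced word of $v'$ is obtained from one of $v$ by appending a word that
begins with $j$. Iterate this step, each time choosing as $j$ an ascent
that has gone unchosen for the longest time. We obtain an infinite reduced
word, with prefixes $v_1<v_2<\cdots$ that belong to bad pairs.

We claim that every letter occurs infinitely often in this word; the
argument is akin to that of Speyer \cite{Sp}. Suppose not. As $A$ is
indecomposable, some letter $j$ that occurs finitely often is adjacent to a
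letter that occurs infinitely often. If $t\ne j$ and $ws_t>w$, then
\[
ws_t\alpha_j=w\alpha_j+|a_{tj}|\,w\alpha_t,\qquad w\alpha_t>0.
\]
So the height of the root $v_n\alpha_j$ tends to $+\infty$. Hence $j$ is an
ascent of $v_n$ for all large $n$. By our rule it is then chosen infinitely
often, which is a contradiction.

Take $y\in W$ with $\nu_w=0$ for all $w\ge y$. For large $n$, our reduced
word of $v_n$ contains two disjoint subwords that are reduced words of $y$.
If $v_ns_i<v_n$, a reduced word of $v_ns_i$ is obtained by deleting one
letter, so $v_ns_i\ge y$. Hence $\nu_{v_ns_i}=\nu_{v_n}=0$, and $(v_n,i)$
is not bad. This contradiction proves (b$'$).

(2) Every reduced word longer than a fixed constant contains all letters.
So, for each $y$, every sufficiently long $w$ satisfies $w\ge y$. Thus (c)
implies that $\bM$ has finite support. Conversely, let $\bM$ have finite
support. The stabilizers of the $\Lambda_i$ are finite, so $\nu_w=0$ for
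all sufficiently long $w$. This gives (c) and (d), and part (1) applies.
\end{proof}

\section{Folding, and BZ data of type $A_\ell^{(1)}$.}
\label{sec:fold}

\subsection{BZ data fixed by diagram automorphisms.}\label{subsec:fold}

Let $\ti A=(\ti a_{ij})_{i,j\in\ti I}$ be a generalized Cartan matrix on a
possibly infinite set. Assume that each row has finitely many nonzero
entries, and that all finite principal submatrices are symmetrizable. Let
$\ti W$ be its Weyl group, and read $w\Lambda_i$ as the coset
$w\ti W_{\ti I\setminus\{i\}}$. Then Definition~\ref{dfn:BZ} defines
$\bz(\ti A)$. For $\bM\in\bz(\ti A)$ and finite $J\subset\ti I$, restrict
$\bM$ to the orbits $\ti W_J\Lambda_j$, $j\in J$, and subtract from it its
minimum on each of these orbits. The result is an element
$\bM_J\in\bz(\ti A_J)$.

\begin{lem}\label{lem:inf}
The rule \eqref{eq:rule} defines $\ve_i(\bM)$, $f_i\bM\in\bz(\ti A)$, and,
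if $\ve_i(\bM)>0$, $e_i\bM\in\bz(\ti A)$ with $f_ie_i\bM=\bM$. For all
large finite $J$, these operations commute with $\bM\mapsto\bM_J$.
\end{lem}

\begin{proof}
Choose $v$ with $M_{v\Lambda_j}=0$ for all $j$ such that
$\ti a_{ji}\ne0$. Suppose that $J$ contains these $j$ and that
$v\in\ti W_J$. Then $\bM_J$ agrees with $\bM$ on all the orbits
$\ti W_J\Lambda_j$ that enter \eqref{eq:rule}. So the rule gives the same
result for $\bM$ and for $\bM_J$ on every word in $J$. Any finitely many
words lie in one such $J$. Hence all assertions follow from
Theorem~\ref{thm:main} for the matrices $\ti A_J$.
\end{proof}

Let $\Sigma$ be a group of permutations of $\ti I$ that preserve $\ti A$,
with a finite set $I$ of orbits. Assume that $\ti a_{ij}=0$ for distinct
$i,j$ in one orbit. Define the \emph{orbit matrix} $A$ by
\[
a_{qp}:=\sum_{j\in q}\ti a_{ji}\qquad(p,q\in I,\ i\in p),
\]
and assume that it is symmetrizable. Let $\bz(\ti A)^\Sigma$ be the set of
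$\Sigma$-invariant BZ data. For $\bM$ in this set, put
$\ha\ve_p(\bM):=\ve_i(\bM)$ with $i\in p$. Let $\wt(\bM)$ have the
coefficient $-M_{\Lambda_i}$ at $h_p$.

The operator $f_i$ changes only the orbit of $\Lambda_i$, and the change
depends only on the orbits of $\Lambda_i$ and of its neighbors. So we can
define $\ha f_p\bM$ by applying all $f_i$, $i\in p$, simultaneously. On any
finite set of orbits it agrees with $\prod_{i\in L}f_i\bM$ for large finite
$L\subset p$. Hence $\ha f_p\bM\in\bz(\ti A)^\Sigma$. If
$\ha\ve_p(\bM)>0$, we define $\ha e_p\bM\in\bz(\ti A)^\Sigma$ in the same
way, and then $\ha f_p\ha e_p\bM=\bM$. Otherwise we put
$\ha e_p\bM:=\bzero$.

\begin{thm}\label{thm:fold}
With these maps, $\bz(\ti A)^\Sigma$ is isomorphic to the crystal
$\CB(\infty)$ of the orbit matrix $A$.
\end{thm}

\begin{proof}
The formula $s_t\star(w\Lambda_j):=(s_t\star w)\Lambda_j$ defines operators
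on chamber weights. A given chamber weight is fixed by all but finitely
many of them. So $\ha s_p\star\gamma:=(\prod_{t\in L}s_t)\star\gamma$ does
not depend on the large finite set $L\subset p$. Fix a sequence
$\iota=(p_1,p_2,\dots)$ in $I$ as in Fact~\ref{fact:emb}, and put
\[
\gamma_k(j):=\ha s_{p_1}\star\dots\star\ha s_{p_k}\star\Lambda_j .
\]
Given $r$ and finitely many indices $j$, we can choose large finite sets
$L_k\subset p_k$ successively for $k=r,r-1,\dots,1$, so that the following
holds. For all $k\le r$ and all the given $j$, we have
$\gamma_k(j)=v_k\Lambda_j$, where $v_k$ is the Demazure product of the word
that lists $L_1,\dots,L_k$ in this order.

Let $\bM\in\bz(\ti A)^\Sigma$. By invariance, $y_k(q):=M_{\gamma_k(j)}$
does not depend on $j\in q$. As a function of $k$, it is weakly decreasing
by (b), and it can drop only when $p_k=q$. It is eventually zero by (c),
because any given word in $\ti I$ is a subword of $(L_1,\dots,L_r)$ for
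suitable choices. Define a finitely supported sequence $x=x(\bM)$ of
nonnegative integers by $x_k:=y_{k-1}(p_k)-y_k(p_k)$.

Let $i\in p$, and take a large $r$ with $p_r=p$. Choose the $L_k$ for $i$
and its neighbors, with $i\in L_k$ whenever $p_k=p$, and list $i$ last in
$L_r$. The word $(L_1,\dots,L_r)$ is then $i$-long. At the letter $i$ in
the block $L_k$, the number $\tau$ of \eqref{eq:rule} equals
\[
y_{k-1}(p)+y_k(p)+\sum_{q\ne p}a_{qp}\,y_k(q)=\tau_k(x).
\]
Hence $\ha\ve_p(\bM)$, $x(\ha f_p\bM)$, and $x(\ha e_p\bM)$ are obtained
from $x$ by the rules of Fact~\ref{fact:emb}.

If $x=0$, then all $M_{\Lambda_j}$ vanish, and $\bM=\bO$. Otherwise let
$x_k$ be the last nonzero entry, and $p=p_k$. Then
$\ha\ve_p(\bM)\ge\tau_k(x)=x_k>0$, so $\bM=\ha f_p\ha e_p\bM$. By induction
on $\sum_kx_k$, the datum $\bM$ is determined by $x(\bM)$, and it is
obtained from $\bO$ by applying operators $\ha f_p$. So $\bM\mapsto x(\bM)$
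is a bijection onto the set of strings of $\CB(\infty)$ along $\iota$, and
it respects the crystal structures.
\end{proof}

\begin{rem}
Every indecomposable symmetrizable $A$ is the orbit matrix of a
simply-laced tree. Take the $I$-colored tree in which each vertex of color
$p$ has $-a_{qp}$ neighbors of color $q\ne p$, and let $\Sigma$ be its
group of color-preserving automorphisms. Thus $\CB(\infty)$ is always
realized by invariant data on a tree, with \eqref{eq:A2} as the only
relation. For $A_\ell^{(1)}$ this tree is $A_\infty$.
\end{rem}

\subsection{Comparison with the data of Naito, Sagaki, and Saito.}

Let $\ti A=A_\infty$, with $\ti I=\BZ$. We recall the construction of
\cite{NSS1}, writing $\CN$ and $\bN$ for its data to distinguish them from
ours.

For a finite interval $J$, let $\varpi^J_i$ be the fundamental weights of
$A_J$. Let $\CN_J\cong\CB_J(\infty)$ be the crystal of Kamnitzer's BZ data
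$\bN$ with $N_{-\varpi^J_i}=0$ for all $i\in J$. Its weight function is
$\sum_iN_{\varpi^J_i}h_i$. Identify $-w\varpi^J_i$ with $-w\Lambda_i$ for
$w\in W_J$. Then restriction maps $\CN_J$ to $\CN_K$ for each subinterval
$K$ \cite[Lemma~2.4.1]{NSS1}.

The set $\CN_\BZ$ consists of the compatible families $\bN=(\bN_J)_J$ such
that, for all $w$ and $i$, the component $N_{w\varpi^J_i}$ is independent
of $J$ for large $J$. The maps $e_p,f_p,\ve_p$ on $\CN_\BZ$ are computed on
$\bN_J$ for large $J$. Let $\sigma$ be the shift $i\mapsto i+\ell+1$, and
$\CN_\BZ^\sigma$ its fixed point set. On each finite interval, $\ha f_p\bN$
is defined to agree with $\prod_{t\in L}f_t\bN$ for large finite
$L\subset p+(\ell+1)\BZ$, and similarly for $\ha e_p$
\cite[\S4.3]{NSS1}. These formulas make sense for all $\ell\ge1$.

\begin{cor}\label{cor:NSS}
For every $\ell\ge1$, the whole of $\CN_\BZ^\sigma$ is a crystal isomorphic
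to $\CB(\infty)$ of type $A_\ell^{(1)}$.
\end{cor}

\begin{proof}
Let $\Phi_J:\CN_J\to\bz(A_J)$ be the unique crystal isomorphism.
Kashiwara's involution acts on MV polytopes by negation \cite[\S6]{Kam2}.
Together with \cite[Theorem~3.5]{Kam2}, this shows that
$\ve_k^*(\bN)=-N_{-s_k\varpi^J_k}$ on $\CN_J$. It also shows that
$f_k^*\bN$ is the unique element of $\CN_J$ whose $\gamma$-component is
$N_\gamma-\pair{h_k}{\gamma}$ whenever $\pair{h_k}{\gamma}\ge0$. So, for
$k\in K\subset J$, restriction to $K$ preserves $\ve_k^*$ and commutes with
$f_k^*$. Therefore it preserves strings along words in $K$. That is,
$\Phi_K(\bN_K)=\Phi_J(\bN_J)_K$.

Thus compatible families $(\bN_J)$ correspond bijectively to compatible
families $(\bM_J)$. Comparing weights, we get
$(\bM_J)_{\Lambda_i}=-N_{\varpi^J_i}$. This number increases weakly with
$J$, while $(\bM_J)_{w\Lambda_i}-(\bM_J)_{\Lambda_i}$ does not depend on
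$J$. So $(\bM_J)$ comes from an element of $\bz(A_\infty)$, necessarily
unique, if and only if $N_{\varpi^J_i}$ is bounded in $J$ for each $i$.

This boundedness holds if $\bN\in\CN_\BZ$. Conversely, assume it. The MV
polytope $P_J$ of $\bN_J$ has the vertices
$-\sum_{i\in J}N_{-w\Lambda_i}\,wh_i$, $w\in W_J$, and $N_{w\varpi^J_i}$ is
the minimum of $\pair{\cdot}{w\Lambda_i}$ on $P_J$
\cite[Proposition~2.2]{Kam1}. If $w\in W_J$ and $i\notin J$, then
$N_{-w\Lambda_i}=N_{-\Lambda_i}=0$. Hence $P_J\subset P_{J'}$ for
$J\subset J'$, and $N_{w\varpi^J_i}$ decreases weakly with $J$. It is
bounded below, because $N_{\varpi^J_j}\le\pair{\cdot}{\Lambda_j}\le0$ on
$P_J$ for $j\in J$, and $w\Lambda_i$ is a finite linear combination of the
$\Lambda_j$. So it is eventually constant, and $\bN\in\CN_\BZ$.

We obtain a bijection $\CN_\BZ\to\bz(A_\infty)$. It commutes with $\sigma$
by the uniqueness of the $\Phi_J$, and with $e_p,f_p,\ve_p$ by
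Lemma~\ref{lem:inf}. On the fixed point sets it therefore preserves weights
and commutes with $\ha e_p$ and $\ha f_p$. Now apply Theorem~\ref{thm:fold}
to $\Sigma=\langle\sigma\rangle$, whose orbit matrix is of type
$A_\ell^{(1)}$.
\end{proof}

\appendix
\section{Appendix.}

\subsection{Monotonicity of strings.}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
By the subword property, it suffices to show that
$\wt(E_\bj b)\le\wt(E_\bi b)$ whenever $\bj$ is a subword of $\bi$.

Assume first that $A$ is symmetric. Kashiwara and Saito \cite[\S5]{KS}
identify $b$ with an irreducible component $Z_b$ of the variety of
nilpotent modules of dimension vector $-\wt(b)$ over the preprojective
algebra. Let $\soc_iX$ be the largest submodule of $X$ supported at $i$. In
their construction, $\dim\soc_iX=\ve_i^*(b)$ for general $X\in Z_b$.
Moreover, $X/\soc_iX$ is general in $Z_{E_ib}$: for general $X$, it lies in
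any prescribed dense open subset that is stable under change of basis.

For a submodule $Y\subset X$, let $S_i(Y)$ be the preimage of
$\soc_i(X/Y)$. Then $Y\subset S_i(Y)$, and $Y\subset Y'$ implies
$S_i(Y)\subset S_i(Y')$. Put $X_\bi:=S_{i_r}\cdots S_{i_1}(0)$. It follows
that $X_\bj\subset X_\bi$. For general $X\in Z_b$, these submodules have
the dimension vectors $\wt(E_\bj b)-\wt(b)$ and $\wt(E_\bi b)-\wt(b)$. This
proves the symmetric case.

In general, $A$ is the orbit matrix, in the sense of \S\ref{subsec:fold},
of a finite symmetric matrix $\ti A$ \cite[Proposition~14.1.2]{Lu}. For a
sequence $\iota$ in $I$, let $\ti\iota$ be obtained by replacing each
letter by a list of its elements. Say that an element $\ti b$ of the
crystal of $\ti A$ \emph{lifts} $b$ if, for every $\iota$, its string along
$\ti\iota$ has the constant value $x_k$ on the $k$-th block. Here $x$ is
the string of $b$ along $\iota$.

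In that case the numbers $\tau$ of Fact~\ref{fact:emb} for $\ti b$ are
equal to $\tau_k(x)$ on the $k$-th block. Hence
$(\prod_{i\in p}f_i)\ti b$ lifts $f_pb$. As the highest elements
correspond, every $b$ has a lift. The inequality for $b$ now follows from
the one for its lift, applied to the words $\ti\bj$ and $\ti\bi$.
\end{proof}

\end{document}
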